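\documentclass[preprint,aps,prd,nofootinbib,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}
\begin{document}

\title{Resonant Contributions and Meson-Mixing Bounds\\
for Dark Matter Production With a Heavy Quarkonium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reexamine the effective couplings of light dark matter to the charm quark
that can be probed in $e^+e^-\to J/\psi\chi\bar\chi$ and $\eta_c\chi\bar\chi$
at $B$ factories. The existing calculation of the $\eta_c$ channel omits its
largest contribution, from invisibly decaying $J/\psi$ and $\psi(2S)$ mesons.
Including it raises the cross section by factors of 5--12 for
$m_\chi\lesssim1$~GeV. The projected reach in the scale $\Lambda$ grows from
111 to about 210~GeV for the vector operator and from 169 to about 260~GeV for
the tensor operator. We also show that the spectral function which controls
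the signal bounds $K$ and $D$ meson mixing from below, if the vector and
axial-vector couplings are charm-philic and gauge invariant. Barring
cancellations, present data then require $\Lambda>330$~GeV for light dark
matter and $\Lambda>230$~GeV at $m_\chi=3$~GeV. These limits hold for any
flavor alignment, need no explicit mediator model, and exceed the earlier
projections for $50~{\rm ab}^{-1}$ by factors of 3--9.
\end{abstract}
\maketitle

\section{Introduction}

The particle nature of dark matter is unknown, and a candidate with a mass of
a few GeV or less is difficult to see through nuclear recoils. This is
especially so if it couples mainly to heavy quarks. Electron-positron
colliders can produce such a particle directly. Their low and fixed energy
also allows an effective field theory (EFT) description for mediators as
light as about 10~GeV.

Yu and Yuan~\cite{YY} proposed to search at $B$ factories for a charmonium
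recoiling against missing energy. For $50~{\rm ab}^{-1}$ they projected a
reach of $\Lambda=111$, 67 and 169~GeV for the vector, axial-vector and tensor
operators. Invisible quarkonium decays test the same
operators~\cite{McElrath,Fernandez}. The analysis of $J/\psi$ data in
Ref.~\cite{Li} gives at most 11.6~GeV from
$J/\psi\to\gamma+{\rm invisible}$~\cite{BESIII}. The limit on
$J/\psi\to{\rm invisible}$~\cite{BES} corresponds to 37~GeV for the vector and
45~GeV for the tensor operator. These limits end at $m_\chi=M_{J/\psi}/2$.
Ref.~\cite{Li} expects a Super Tau Charm Facility to gain two orders of
magnitude in cross section, or about a factor of 3 in $\Lambda$.

Flavor physics gives further information once $SU(2)_L$ invariance is imposed.
Blum, Grossman, Nir and Perez showed that a nonuniversal coupling to quark
doublets cannot avoid both $K$ and $D$ mixing~\cite{Blum}, and this is a
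familiar constraint on explicit $Z'$ models~\cite{Abdallah}. Within the EFT,
light dark matter is instead constrained by rare decays~\cite{KS,Kala}, which
depend on the flavor alignment and close for heavier $\chi$. The reason is
that the $\chi$ loop in meson mixing diverges quadratically. Contino, Max and
Mishra estimated the minimal size of such effects by power
counting~\cite{Contino}.

In this paper we go beyond these results in two ways. First, we add the narrow
resonances to the process of Ref.~\cite{YY}, using measured double-charmonium
cross sections. Second, we replace the power-counting estimate of the $\chi$
loop by an inequality that uses the EFT only at $B$-factory energies.
K\"all\'en--Lehmann positivity has been applied to EFT coefficients before,
for example in Ref.~\cite{Englert}, and restricting a bound to the range of
validity of the EFT follows Ref.~\cite{Racco}. To our knowledge, neither the
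resonant contribution to this search nor the resulting mixing bound has been
given previously.

Section~\ref{model} lists the operators and our assumptions.
Section~\ref{calc} contains the cross sections and the bounds, and
Sec.~\ref{summary} is a summary.

\section{Effective operators}
\label{model}

We take $\chi$ to be a Dirac fermion and keep the numbering of Ref.~\cite{YY}:
\begin{align}
O_{5(6)}&=\frac{1}{\Lambda^2}\bar\chi\gamma_\mu(\gamma^5)\chi\,\bar c\gamma^\mu c,&
O_{7(8)}&=\frac{1}{\Lambda^2}\bar\chi\gamma_\mu(\gamma^5)\chi\,\bar c\gamma^\mu\gamma^5c,
\nonumber\\
O_{9}&=\frac{1}{\Lambda^2}\bar\chi\sigma_{\mu\nu}\chi\,\bar c\sigma^{\mu\nu}c,&
O_{10}&=\frac{i}{\Lambda^2}\bar\chi\sigma_{\mu\nu}\gamma^5\chi\,\bar c\sigma^{\mu\nu}c.
\label{ops}
\end{align}
The scalar and pseudoscalar operators of Ref.~\cite{YY} are not treated here.
Our cross sections require nothing beyond Eq.~(\ref{ops}).

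The mixing bound concerns $O_{5,6,7,8}$, each of which contains the current
$\bar c_L\gamma^\mu c_L$. It rests on four assumptions.

(i) \emph{Gauge-invariant, charm-philic coupling.} The interaction is
\begin{equation}
{\cal L}={\cal J}_\mu\,j^\mu,\qquad
j^\mu=\bar Q_{L}X\gamma^\mu Q_{L}+\text{right-handed currents},
\label{portal}
\end{equation}
where ${\cal J}_\mu$ is a Hermitian gauge-singlet operator of a unitary dark
sector, mediators included. The right-handed currents are diagonal in the mass
basis. The flavor matrix $X$ is Hermitian and, in the up-quark mass basis,
satisfies $|X_{cc}-X_{uu}|=1$. The entry $X_{uc}$ is arbitrary, and entries
linking to the third generation are at most of CKM size. Eq.~(\ref{ops})
corresponds to $X=\pm{\rm diag}(0,1,0)$.

(ii) \emph{Contact limit up to the collider energy.} For a pair of squared
mass $t\le s=(10.58~{\rm GeV})^2$,
\begin{equation}
\langle\chi\bar\chi|{\cal J}_\mu|0\rangle
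=\frac{\phi(t)}{\Lambda^2}\,\bar u\gamma_\mu(\gamma^5)v,\qquad|\phi(t)|\ge1,
\label{contact}
\end{equation}
and the dark sector has no other structure below $\sqrt s$. The EFT has
$\phi=1$. A mediator of mass $M_V\ge\sqrt s$, as required in Ref.~\cite{YY},
gives $|\phi|^{-2}=(1-y)^2+y^2\Gamma_V^2/M_V^2$ with $y=t/M_V^2\le1$. It
satisfies Eq.~(\ref{contact}) for any width $\Gamma_V\le M_V$.

(iii) \emph{No subtraction.} The transverse two-point function of
${\cal J}_\mu$ vanishes at large momentum. This is true when ${\cal J}_\mu$ is
a sum of massive vector fields with renormalizable couplings.

(iv) \emph{No cancellation.} The induced $K$ and $D$ mass differences do not
exceed the measured ones.

We define the spectral functions $\rho_{1,0}\ge0$ by
\begin{equation}
\sum_n(2\pi)^3\delta^4(q-p_n)\langle0|{\cal J}_\mu|n\rangle\langle n|{\cal J}_\nu|0\rangle
=\Big(-g_{\mu\nu}+\frac{q_\mu q_\nu}{t}\Big)\rho_1(t)+\frac{q_\mu q_\nu}{t}\rho_0(t),
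\end{equation}
with $t=q^2$. Let $r=m_\chi^2/t$, $\beta=\sqrt{1-4r}$, and
\begin{equation}
h_V=\beta(1+2r),\qquad h_A=\beta^3,\qquad h_T=\beta(1+8r).
\end{equation}
The two-body measure is $\beta/(16\pi^2)$, and the spin sums in the EFT give
\begin{equation}
\rho_1=\frac{t\,h_V}{12\pi^2\Lambda^4},\ \ \rho_0=0\quad(O_{5,7});\qquad
\rho_1=\frac{t\,h_A}{12\pi^2\Lambda^4},\ \ \rho_0=\frac{m_\chi^2\beta}{2\pi^2\Lambda^4}\quad(O_{6,8}).
\label{rho}
\end{equation}
For $O_9$ we split the dark tensor into its electric and magnetic parts. In
the rest frame of the pair, each Cartesian component has the density
\begin{equation}
\rho_E=\frac{t\,h_T}{24\pi^2\Lambda^4},\qquad\rho_B=\frac{t\,h_A}{24\pi^2\Lambda^4}.
\end{equation}
For $O_{10}$ the two are interchanged.

\section{Calculation}
\label{calc}

\subsection{Standard Model Backgrounds}

For a direct comparison we adopt the backgrounds and criteria of
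Ref.~\cite{YY}, with a luminosity of $50~{\rm ab}^{-1}$ and unit efficiency.
In the $J/\psi$ channel the neutrino background is 0.81~ab, and the reach is
set by $S/\sqrt B=5$, that is, by a signal of 0.64~ab. In the $\eta_c$ channel
the reach is set by one signal event.

The resonances add $e^+e^-\to\eta_cJ/\psi$, $J/\psi\to\nu\bar\nu$ to the
latter background. With ${\cal B}(J/\psi\to\nu\bar\nu)=1.9\times10^{-8}$~\cite{Li}
and the cross section quoted below, this amounts to 0.02 events, so the
channel remains free of neutrino background. Instrumental backgrounds, such as
an undetected $J/\psi\to n\bar n$ decay under the resonance peak, are not
included here or in Ref.~\cite{YY}. Both sets of projections are therefore
idealized.

\subsection{The Continuum Contribution}

We first put the leading-order result of nonrelativistic QCD (NRQCD) into
analytic form. Consider $\gamma^*(Q,\epsilon)\to H(P)+\chi\bar\chi(q)$, where
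$H$ has mass $M=2m_c$. In the center-of-mass frame, write
\begin{equation}
E=q^0=\frac{s+t-M^2}{2\sqrt s},\quad E_H=\sqrt s-E,\quad
p=\sqrt{E^2-t},\quad w=\frac{p^2}{E^2}.
\end{equation}
Each charm quark in $H$ carries momentum $P/2$, so the propagators of both
diagrams have the denominator $\sqrt s\,E$. For a charm current with Dirac
matrix $\Gamma$, the Dirac equation and $Q\cdot\epsilon=0$ reduce the two
numerators to $\Gamma(\slashed Q\slashed\epsilon-P\cdot\epsilon)$ and
$(\slashed Q\slashed\epsilon+P\cdot\epsilon)\Gamma$. Their sum gives
\begin{equation}
{\cal A}=\frac{e\,e_c}{\sqrt s\,E}\,
\langle H|\bar c\,\{\Gamma,\slashed Q\slashed\epsilon\}\,c|0\rangle,\qquad e_c=\frac23 .
\end{equation}
Up to phases, the matrix elements of $\bar c\gamma^\mu\gamma^5c$ and
$\bar c\gamma^5c$ for the $\eta_c$ are $fP^\mu$ and $fM$. That of
$\bar c\gamma^\mu c$ for the $J/\psi$ is $fM\epsilon_\psi^{*\mu}$. Here
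$f^2=\langle O\rangle_H/m_c$, with $\langle O\rangle_H$ the color-singlet
matrix element. Contracting with the dark current $\bm J$, or with the
magnetic part $\bm B$ of the dark tensor, we obtain
\begin{equation}
{\cal A}=\frac{2e\,e_cf}{E}\times
\begin{cases}
\bm\epsilon\cdot(\bm P\times\bm J)&(O_{5,6};\ \eta_c),\\
M\,\bm\epsilon\cdot(\bm\epsilon_\psi^*\times\bm J)&(O_{7,8};\ J/\psi),\\
2M\,\bm\epsilon\cdot\bm B&(O_{9,10};\ \eta_c).
\end{cases}
\end{equation}
Boosting from the rest frame of the pair, the sums over polarizations and dark
states are
\begin{align}
\textstyle\sum|\bm P\times\bm J|^2&=2p^2\rho_1,\nonumber\\
\textstyle\sum|\bm\epsilon_\psi^*\times\bm J|^2&=
2\Big(1+\frac{E^2}{t}+\frac{E_H^2}{M^2}\Big)\rho_1+\frac{2p^2}{t}\rho_0,\nonumber\\
\textstyle\sum|\bm B|^2&=\Big(1+\frac{2E^2}{t}\Big)\rho_B+\frac{2p^2}{t}\rho_E .
\end{align}
Averaging the lepton tensor over angles gives
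$d\sigma/dt=(e^2/6s^2)(p/4\pi\sqrt s)\sum|{\cal A}|^2$. Hence
\begin{equation}
\sigma_{\rm cont}(O_i)=\frac{4\alpha^2e_c^2f^2}{9\pi s^{5/2}\Lambda^4}
\int_{4m_\chi^2}^{(\sqrt s-M)^2}dt\;p\,G_i ,
\label{cont}
\end{equation}
where, with $Y=M^2+(1-w)(M^2+E_H^2)$,
\begin{align}
G_5&=h_V\,tw,& G_6&=h_A\,tw,\nonumber\\
G_7&=h_VY,& G_8&=h_AY+6r\beta M^2w,\nonumber\\
G_9&=M^2[h_A(3-w)+2h_Tw],& G_{10}&=M^2[h_T(3-w)+2h_Aw].
\end{align}

We use the inputs of Ref.~\cite{YY}: $\alpha=1/132$, $m_c=1.5$~GeV,
$\langle O\rangle_{\eta_c}=0.474~{\rm GeV}^3$ and
$\langle O\rangle_{J/\psi}=0.436~{\rm GeV}^3$. Table~\ref{tab} lists
Eq.~(\ref{cont}), evaluated with low-order quadrature rules to a few percent.
For light $\chi$ the reach is 114, 68 and 173~GeV for $O_5$, $O_8$ and $O_9$.
This agrees with the values 111, 67 and 169~GeV of Ref.~\cite{YY} within 3\%.

\subsection{The Resonant Contribution}

The exact amplitude for $O_{5,6,9,10}$ has poles in $t$ at the $J/\psi$ and
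the $\psi(2S)$. They arise from gluon ladders and are absent at leading order.
Since their contribution to the rate scales as the inverse of a very small
total width, it is not a small correction. In the narrow-width limit,
\begin{equation}
\sigma_{\rm res}=\sum_{\psi=J/\psi,\,\psi(2S)}
\sigma(e^+e^-\to\eta_c\psi)\,{\cal B}(\psi\to\chi\bar\chi).
\end{equation}

The invisible widths are known~\cite{Fernandez,Li}. In our notation they are
$\pi f_\psi^2M_\psi\rho_1$ for the vector charm current and
$4\pi f_{T}^2M_\psi\rho_E$ for the tensor current, at $t=M_\psi^2$. We set the
tensor decay constant $f_T$ equal to $f_\psi$, as in leading-order NRQCD.
Lattice QCD gives $f_T/f_\psi=0.96$ for the $J/\psi$ at 2~GeV~\cite{Hatton}.
Dividing by $\Gamma_{ee}=4\pi\alpha^2e_c^2f_\psi^2/(3M_\psi)$ removes the
decay constant:
\begin{equation}
{\cal B}(\psi\to\chi\bar\chi)={\cal B}(\psi\to e^+e^-)
\left(\frac{M_\psi^2}{4\pi\alpha e_c\Lambda^2}\right)^2h(M_\psi^2),
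\label{BR}
\end{equation}
with $h=h_V,\ h_A,\ 2h_T,\ 2h_A$ for $O_5,\ O_6,\ O_9,\ O_{10}$. We take
$\alpha=1/134$ at this scale and leptonic branching fractions of 5.97\% and
0.794\%~\cite{PDG}. Eq.~(\ref{BR}) then equals $1405\,h$ for the $J/\psi$ and
$375\,h$ for the $\psi(2S)$, in units of ${\rm GeV}^4/\Lambda^4$.

For $e^+e^-\to\eta_cJ/\psi$, Belle measured $25.6\pm2.8\pm3.4$~fb~\cite{Belle}
and BaBar measured $17.6\pm2.8^{+1.5}_{-2.1}$~fb~\cite{BaBar}. We use the
weighted mean, $20.5\pm2.7$~fb. For $\eta_c\psi(2S)$, Belle found
$16.3\pm4.6\pm3.9$~fb. These values include a charged-multiplicity requirement
on the $\eta_c$ decay, so using them is conservative. We find
\begin{equation}
\sigma_{\rm res}=\Big[(28.8\pm3.8)\,h(M_{J/\psi}^2)+(6.1\pm2.3)\,h(M_{\psi(2S)}^2)\Big]
\frac{{\rm pb~GeV}^4}{\Lambda^4}.
\label{res}
\end{equation}
The interference of each pole with the continuum, integrated across the peak,
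is at most
$2[\pi M_\psi\Gamma_\psi\,\sigma_{\rm res}\,d\sigma_{\rm cont}/dt]^{1/2}$.
For the entries of Table~\ref{tab} this is about 1\% of $\sigma_{\rm res}$ or
less, so we add the two contributions.

For light $\chi$ the cross section increases by a factor of 11.5 for $O_5$ and
4.9 for $O_9$. At $m_\chi=1$~GeV the factors are 11.6 and 8.5. The reach for
light $\chi$ becomes
\begin{equation}
\Lambda\simeq210~{\rm GeV}\quad(O_{5,6}),\qquad
\Lambda\simeq260~{\rm GeV}\quad(O_{9,10}).
\end{equation}
The errors in Eq.~(\ref{res}) affect these values by 3\%. The resonances alone
give 204 and 243~GeV, so the reach hardly depends on the NRQCD matrix elements.

We note that this improves the search of Ref.~\cite{YY} under its own
assumptions. We do not claim that it would outperform a dedicated
$J/\psi\to{\rm invisible}$ search treated in an equally idealized way.

\begin{table}[t]
\caption{Cross sections, reach at $50~{\rm ab}^{-1}$, and limits from present
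data. The rows labeled ``continuum only'' reproduce the method of
Ref.~\cite{YY}. The mixing limits use assumptions (i)--(iv).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcccc}
&$m_\chi$ (GeV)&0&1&2&3\\ \hline
$O_5$&$\sigma_{\rm cont}\Lambda^4$ (pb GeV$^4$)&3.3&3.1&1.6&0.22\\
&$\sigma_{\rm res}\Lambda^4$ (pb GeV$^4$)&34.9&32.5&0&0\\
&reach, continuum only (GeV)&114&111&95&58\\
&reach, with resonances (GeV)&209&205&95&58\\
&mixing limit (GeV)&333&328&314&288\\ \hline
$O_8$&$\sigma_{\rm cont}\Lambda^4$ (pb GeV$^4$)&13.3&9.4&3.3&0.31\\
&reach, continuum only (GeV)&68&62&48&26\\
&mixing limit (GeV)&333&315&279&230\\ \hline
$O_9$&$\sigma_{\rm cont}\Lambda^4$ (pb GeV$^4$)&18.0&12.9&4.6&0.45\\
&$\sigma_{\rm res}\Lambda^4$ (pb GeV$^4$)&69.8&97.0&0&0\\
&reach, continuum only (GeV)&173&159&123&69\\
&reach, with resonances (GeV)&257&272&123&69
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The Bound From Meson Mixing}

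We now turn to limits from existing data. By assumption (iii),
\begin{equation}
\int d^4x\,e^{iqx}\langle T{\cal J}_\mu(x){\cal J}_\nu(0)\rangle
=ig_{\mu\nu}\int\frac{\rho_1(t)\,dt}{t-q^2-i0}+q_\mu q_\nu\text{ terms}.
\end{equation}
At second order in Eq.~(\ref{portal}), the dark sector therefore generates
\begin{equation}
{\cal H}_{\rm eff}=\frac{{\cal D}}{2}\,j_\mu j^\mu,\qquad
{\cal D}=\int_0^\infty\frac{dt}{t}\,\rho_1(t).
\label{heff}
\end{equation}
We have dropped the dependence on $q^2$ and the $q_\mu q_\nu$ terms, which the
quark equations of motion make proportional to quark masses. By assumption
(ii), both are of relative order $m_P^2/s$ for a meson $P$, up to a logarithm.
This ratio is 0.2\% for the $K$ and 3\% for the $D$.

The integrand of ${\cal D}$ is nonnegative. Mediators and heavier states can
only increase it, so we may discard everything except the $\chi\bar\chi$
states with $t\le s$. Eqs.~(\ref{contact}) and (\ref{rho}) give
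\begin{equation}
{\cal D}\ \ge\ {\cal D}_s\equiv\int_0^s\frac{dt}{t}\,\rho_1(t)\ \ge\
\frac{s\,F}{12\pi^2\Lambda^4},\qquad
F=\frac1s\int_{4m_\chi^2}^sdt\,h_{V,A}.
\label{lower}
\end{equation}
With $\beta_s=\sqrt{1-4m_\chi^2/s}$, the integrals are
\begin{equation}
F=\beta_s^3\quad(O_{5,7}),\qquad
F=\beta_s^3-\frac{6m_\chi^2}{s}\Big(\ln\frac{1+\beta_s}{1-\beta_s}-2\beta_s\Big)\quad(O_{6,8}).
\end{equation}

Next we use the flavor argument of Ref.~\cite{Blum}. The coupling to
left-handed down quarks is $X^d=V^\dagger XV$, where $V$ is the CKM matrix.
For two generations with Cabibbo angle $\theta$,
\begin{equation}
{\rm Re}\,X^d_{ds}=-\sin\theta\cos\theta\,(X_{cc}-X_{uu})+\cos2\theta\;{\rm Re}\,X_{uc}.
\end{equation}
It follows that, for any alignment,
\begin{equation}
|X^d_{ds}|+\cos2\theta\,|X_{uc}|\ \ge\ \sin\theta\cos\theta .
\label{flavor}
\end{equation}
Third-generation entries are multiplied by $V_{td}$ or $V_{ts}$ and change
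this by about 1\%.

Eq.~(\ref{heff}) contains the operators $(\bar d_L\gamma^\mu s_L)^2$ and
$(\bar u_L\gamma^\mu c_L)^2$, with coefficients ${\cal D}(X^d_{ds})^2/2$ and
${\cal D}X_{uc}^2/2$. A coefficient $C_P$ at the scale $\sqrt s$ contributes
\begin{equation}
2|M_{12}|=\tfrac23f_P^2m_PB_P\,\eta_P\,|C_P|,
\end{equation}
where $B_P$ is the bag parameter and $\eta_P$ accounts for QCD running to the
scale at which $B_P$ is defined. The running is multiplicative. Its factor is
positive for every $t$ and is at least $\eta_P$ for $t\le s$. Thus the
truncation in Eq.~(\ref{lower}) remains a lower bound when it is included.

For the kaon we use $\Delta m_K=3.48\times10^{-15}$~GeV~\cite{PDG},
$f_K=155.7$~MeV, $B_K(2~{\rm GeV})=0.55$~\cite{FLAG} and the leading-logarithm
value $\eta_K=0.875$. The imaginary part of $C_K$ is far more tightly
constrained by $\epsilon_K$~\cite{Blum}. For the $D$ we use
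$2|M_{12}|<0.005\,\Gamma_D=8.0\times10^{-15}$~GeV~\cite{HFLAV}, $f_D=212$~MeV,
$B_D(3~{\rm GeV})=0.757$~\cite{ETM} and $\eta_D=0.91$. Assumption (iv) gives
\begin{equation}
|C_K|\le\bar C_K=9.0\times10^{-13}~{\rm GeV}^{-2},\qquad
|C_D|\le\bar C_D=2.1\times10^{-13}~{\rm GeV}^{-2}.
\end{equation}
Hence $|X^d_{ds}|\le(2\bar C_K/{\cal D}_s)^{1/2}$ and
$|X_{uc}|\le(2\bar C_D/{\cal D}_s)^{1/2}$. Inserting these into
Eq.~(\ref{flavor}), with $\sin\theta=0.225$, we obtain
\begin{equation}
{\cal D}_s\le\frac{2\big(\sqrt{\bar C_K}+\cos2\theta\sqrt{\bar C_D}\big)^2}
{\sin^2\theta\cos^2\theta}=7.7\times10^{-11}~{\rm GeV}^{-2}.
\label{upper}
\end{equation}
Eqs.~(\ref{lower}) and (\ref{upper}) give our main result,
\begin{equation}
\Lambda\ \ge\ 333~{\rm GeV}\times F^{1/4}\qquad(O_{5,6,7,8}).
\label{main}
\end{equation}
For $X_{uc}=0$, as in Eq.~(\ref{ops}), kaon mixing alone raises the prefactor
to 400~GeV.

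As Table~\ref{tab} shows, this limit exceeds the continuum reach by factors of
2.9--5.0 for $O_5$ and 4.9--8.7 for $O_8$. In cross section, the gain is a
factor of 70 or more. Even at the kinematic endpoint $m_\chi\simeq3.8$~GeV,
the limit is 250~GeV for $O_{5,7}$ and 180~GeV for $O_{6,8}$. It leaves fewer
than 0.2 signal events in $50~{\rm ab}^{-1}$, with the resonances included.

The signal can also be bounded without reference to $\Lambda$ or $m_\chi$. For
the axial charm current, the spin-1 part of Eq.~(\ref{cont}) can be written as
\begin{equation}
\sigma=\int\frac{dt}{t}\,\rho_1(t)\,K(t),\qquad
K=\frac{16\pi\alpha^2e_c^2f^2}{3s^{5/2}}\,pY .
\end{equation}
The maximum of $pY$ is $103~{\rm GeV}^3$, near $p=3.8$~GeV, so
$K\le9.7\times10^{-8}$. Eq.~(\ref{upper}) then implies
\begin{equation}
\sigma(e^+e^-\to J/\psi+\text{invisible})\le3\times10^{-3}~{\rm ab}.
\end{equation}
This holds for any invisible spin-1 system whose spectral weight lies mainly
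at $t\gg m_D^2$, including an on-shell mediator. It is about 200 times below
the projected sensitivity of 0.64~ab.

Three comments are in order. First, Eq.~(\ref{main}) is a floor common to all
models that satisfy (i)--(iv), and particular models can be more constrained.
A weakly coupled $Z'$ with dark coupling $g_\chi$ has
${\cal D}=M_V^2/(g_\chi^2\Lambda^4)$, which gives the stronger,
model-dependent bound already known~\cite{Abdallah}. Rare
decays~\cite{KS,Kala} can also be stronger where they are open. However, $B$
decays close at $m_\chi\simeq2.7$~GeV. If $X$ is aligned with the down quarks,
the only tree-level flavor-changing meson decays are those of charm, which
close at about 0.9~GeV. Eq.~(\ref{main}) has neither restriction. Limits from
the LHC depend on the mediator, and we do not compare with them.

Second, the result is insensitive to the details of assumptions (ii) and (iv).
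If the contact limit is trusted only up to $t=(\sqrt s-M)^2$, the largest
value reached in the signal, the limit for light $\chi$ is 280~GeV. A tenfold
cancellation in both mixing amplitudes would lower the prefactor in
Eq.~(\ref{main}) to 190~GeV.

Third, assumption (i) is essential. The bound does not apply to flavor-blind
couplings, to a purely right-handed current, or to colored $t$-channel
mediators. Flavor-universal isospin breaking, such as $Z$--$Z'$ mixing, leaves
it unchanged. Flavor-dependent breaking, for example through mixing with
vector-like quarks, can weaken it. If $X_{uc}=0$ and
$|X^d_{ds}|=\kappa\sin\theta\cos\theta$, the prefactor is
$400\sqrt\kappa$~GeV. This still exceeds the projections of Ref.~\cite{YY} for
$\kappa>0.08$ in the case of $O_5$ and $\kappa>0.03$ in the case of $O_8$.

\subsection{Conversion to the Dark Matter-Nucleon Cross Section}

For flavor-blind couplings, the reach in $\Lambda$ can be expressed as a reach
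in the nucleon scattering cross section, which also scales as $\Lambda^{-4}$.
Here the resonant contribution applies and the mixing bound does not. For
$O_5$ one has $\sigma_{\rm SI}=9\mu_\chi^2/(\pi\Lambda^4)$, where $\mu_\chi$
is the reduced mass. At $m_\chi=1$~GeV the reach improves from
$1.7\times10^{-36}$ to $1.5\times10^{-37}~{\rm cm}^2$. The spin-dependent
reach for $O_9$ improves by a factor of 8.5 at the same mass.

\section{Summary}
\label{summary}

We have improved the bounds on the vector, axial-vector and tensor couplings
of light dark matter to the charm quark. Below the charmonium thresholds, the
process $e^+e^-\to\eta_c\chi\bar\chi$ is dominated by the $J/\psi$ and
$\psi(2S)$ poles. Their contribution is fixed by data and raises the idealized
reach to about 210~GeV for the vector and 260~GeV for the tensor operators.

For charm-philic vector and axial-vector couplings that satisfy assumptions
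(i)--(iv), spectral positivity ties the $B$-factory signal to meson mixing.
The resulting limit, $\Lambda\ge333~{\rm GeV}\times F^{1/4}$, uses present
data and covers the whole mass range of the search. For light dark matter it
is about 9 times the vector limit and 30 times the axial-vector limit from
$J/\psi$ decays, although those limits do not need assumption (i). A signal
at a $B$ factory would therefore point to a different Lorentz, flavor or
electroweak structure.

We have not improved the bounds on the scalar and pseudoscalar operators, or
on the tensor operators for $m_\chi>M_{\psi(2S)}/2$.

\end{document}
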